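# The subprincipal calculus of Toeplitz operators: all orders, optimality, and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** On any prequantizable closed symplectic manifold, Charles constructed Toeplitz operators whose products are known modulo $k^{-2}$ and whose commutators are known modulo $k^{-3}$. We strengthen his theorem in three ways. First, we extend it to all orders and all matrix-valued symbols. Second, we show that the remainder $k^{-3}$ in the Dirac condition is optimal even for abstract quantizations, answering a question of Charles and Polterovich. Third, we prove a converse: under the natural dimension bound, his product formula characterizes Toeplitz quantizations up to unitary conjugation and an error $O(1/k)$, and a sequence of vector bundles is a complete invariant. This disproves a conjecture of Ioos, Kazhdan and Polterovich and proves a corrected form of it in every dimension.

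## 1. Introduction

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$, with $\operatorname{vol}M=\int\omega^n/n!$. Our conventions are $df=\omega(X_f,\cdot)$ and $\{f,g\}=-X_fg$. Estimates of operators are in operator norm. Except in Theorem B, $M$ carries a prequantum bundle $L$ and $\hbar=1/k$.

### 1.1 Known results

Fix a compatible almost complex structure $J$ and a Hermitian vector bundle $A$. Let $\Pi$ be the projector onto the quantum space $\mathcal H_k\subset C^\infty(M,L^k\otimes A)$ of [C2].

Let $D$ be a *half-form connection* on $A$, meaning an element of the affine space defined in [C3, §4.2]. Locally $A=B\otimes K^{1/2}$, where $K$ is the canonical bundle, and $D$ is the tensor product of a Hermitian connection $\nabla^B$ with the projected Lie derivative on half-forms. The induced connection $\nabla$ on $\operatorname{End}A$ and the curvature $iR$ of $\nabla^B$ are globally defined. Put
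$$Q^D(f)=\Pi\big(f+i\hbar(\nabla^{L^k}_{X_f}\otimes1+1\otimes D_{X_f})\big).$$
Charles [C3, Theorems 1.1 and 5.1] proved that $Q=Q^D$ takes values in Toeplitz operators and that, for $f,g\in C^\infty(M)$ and $a\in C^\infty(M,\operatorname{End}A)$,
$$Q(f)Q(g)=Q\big(fg+\tfrac{\hbar}{2i}\{f,g\}\big)+O(\hbar^2),\tag{1}$$
$$[Q(f),Q(g)]=\tfrac\hbar i\big(Q(\{f,g\})+\hbar\,\Pi R(X_f,X_g)\big)+O(\hbar^3),\tag{2}$$
$$\tfrac i\hbar[Q(f),\Pi a]=-\Pi\nabla_{X_f}a+O(\hbar).\tag{3}$$

To my knowledge, the best results beyond this are the following.

* **Higher orders.** Products of Toeplitz operators have full expansions [MM, C2]. In the scalar Kähler case the class of the resulting star product is known [H, KS]. In the symplectic case, [C3] computes its first coefficient. See [B] for related work on homogeneous Toeplitz algebras.
* **Optimality.** For Kähler quantizations the remainder in the Dirac condition cannot be $O(k^{-4})$ [C1, p. 470]. Charles and Polterovich [CP, §1.2] state that this is unknown for abstract quantizations.
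* **Uniqueness.** Kähler quantizations for different complex structures are compared in [C1]. Ioos, Kazhdan and Polterovich [IKP] prove that abstract quantizations of $S^2$ and $\mathbb T^2$, of area $2\pi$ and with $\limsup\dim H_k/k<2$, are Toeplitz up to conjugation and $O(1/k)$. They conjecture [IKP, §1.3] that any two quantizations of a closed symplectic manifold with equal dimensions are equivalent in this sense.

### 1.2 New results

**Theorem A (all orders).** *Fix $A$, $D$ and a torsion-free symplectic connection $\Gamma$. Let $\star=\sum\hbar^mC_m$ be the Fedosov product determined by $(\Gamma,\nabla,R)$ through the recursion (4) below, and let $\operatorname{Tr}$ be its canonical trace. There are differential operators $P_m$ on $C^\infty(M,\operatorname{End}A)$ such that the Toeplitz operators $\operatorname{Op}(a)\sim\Pi(a+\sum_{m\ge1}\hbar^mP_ma)$ satisfy*
$$\operatorname{Op}(a)\operatorname{Op}(b)=\operatorname{Op}(a\star b),\qquad \operatorname{Op}(a)^*=\operatorname{Op}(a^*),\qquad \operatorname{tr}\operatorname{Op}(a)=\operatorname{Tr}a$$
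*modulo $O(k^{-\infty})$. For scalar $f$, $\operatorname{Op}(f)=Q^D(f)+O(\hbar^2)$.*

Formulas (1)–(3) are the first terms of this statement. If $A$ is a line bundle, the class of the Toeplitz star product is exactly $[\omega]/2\pi\hbar+c_1(A)+\frac12c_1(M)$. If moreover $R=0$, then
$$[\operatorname{Op}f,\operatorname{Op}g]=\tfrac\hbar i\operatorname{Op}\{f,g\}+2\hbar^3\operatorname{Op}C_3(f,g)+O(\hbar^5).$$

Below, $Q=(Q_k)$ always denotes a sequence of linear maps $C^\infty(M)\to\operatorname{End}H_k$, where the $H_k$ are nonzero finite-dimensional Hilbert spaces, with $Q(1)=1$ and $Q(\bar f)=Q(f)^*$.

**Theorem B (optimality).** *Let $0<\hbar=\hbar_k\to0$. Suppose that $\|Q(f)\|=\max|f|+O(\hbar)$ for each real $f$, and that $\liminf(2\pi\hbar)^n\dim H_k<2\operatorname{vol}M$. Then there are $f,g$ for which*
$$[Q(f),Q(g)]-\tfrac\hbar iQ(\{f,g\})\quad\text{is not }o(\hbar^3).$$

No product formula is assumed here. Every fine quantization in the sense of [CP] satisfies the hypotheses, so this answers their question.

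Call $Q$ a *first-order quantization* if each $Q_k$ is continuous, $Q(f)=O(1)$ for each $f$, and (1) holds. Call $Q$ and $Q'$ *equivalent* if there are unitaries $U_k:H_k\to H'_k$, for large $k$, such that $UQ(f)U^{-1}=Q'(f)+O(\hbar)$ for all $f$.

**Theorem C (converse).** *A first-order quantization determines nonzero complex vector bundles $E_k\to M$, for large $k$, with the following properties.*

* *(a) $\dim H_k=(1+o(1))\,\operatorname{rk}E_k\,(k/2\pi)^n\operatorname{vol}M$.*
* *(b) Two first-order quantizations of dimensions $O(k^n)$ are equivalent if and only if $E_k\cong E_k'$ for all large $k$.*
* *(c) For $Q^D$ one has $E_k\cong L^k\otimes A$.*
* *(d) If $\dim H_k=O(k^n)$, there are finitely many pairs $(A_i,D_i)$ and indices $i(k)$ such that $Q$ is equivalent to $(Q_k^{D_{i(k)}})$.*

**Corollary D.** *The conjecture of [IKP] is false on $S^2\times S^2$. It is true on every prequantizable closed surface when $\dim H_k=O(k)$. It is true on prequantizable Kähler manifolds with $H^2(M;\mathbb Z)\cong\mathbb Z$ when $\limsup(2\pi/k)^n\dim H_k<2\operatorname{vol}M$.*

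**Sources of the methods.** The use of the index theorem in §2 follows ideas of Fedosov [F] and Hawkins [H], and the passage to vector bundles is a standard Morita argument (cf. [BW]). Section 4 ends with Groenewold's cubic identity [G]. Bundles of approximate coherent states appear in the physics of matrix geometries, for example in [IMM]. The averaging in §5 is modelled on von Neumann's proof of the Stone–von Neumann theorem.

## 2. Proof of Theorem A

### 2.1 Facts from deformation quantization

We use the notation of [F, Ch. 5] for the Weyl bundle with coefficients in $\operatorname{End}A$. Thus $y$ is the fibre variable, $\circ$ is the fibrewise Moyal product, $\partial$ is induced by $\Gamma$ and $\nabla$, $\delta^{-1}$ is the Koszul homotopy, and $R_\Gamma$ is the curvature of $\Gamma$ written as a quadratic expression in $y$. Define
$$\begin{gathered}r=\delta^{-1}\big(R_\Gamma+\hbar R+\partial r+\tfrac i\hbar r\circ r\big),\qquad \hat a=a+\delta^{-1}\big(\partial\hat a+\tfrac i\hbar[r,\hat a]\big),\\ a\star b=(\hat a\circ\hat b)|_{y=0}.\end{gathered}\tag{4}$$
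Locally this is Fedosov's construction for $(B,\nabla^B)$. It involves only global data, so it defines a global associative bidifferential product with $(a\star b)^*=b^*\star a^*$. In rank one with $R=0$, the symmetry $\hbar\mapsto-\hbar$ gives $C_m(f,g)=(-1)^mC_m(g,f)$.

For scalar $f$, the part of $\hat f$ linear in $y$ is $df(y)+\frac\hbar2R(X_f,y)+O(\hbar^2)$. The first terms of (4) therefore give
$$\begin{gathered}f\star g=fg+\tfrac\hbar{2i}\{f,g\}+O(\hbar^2),\qquad \tfrac i\hbar[f,a]_\star=-\nabla_{X_f}a+O(\hbar),\\ \tfrac i\hbar[f,g]_\star=\{f,g\}+\hbar R(X_f,X_g)+O(\hbar^2).\end{gathered}\tag{5}$$

We use the following results on scalar star products [F, NT, BCG].

* Up to equivalences $1+O(\hbar)$ given by differential operators, they are classified by a class $\theta=[\omega]/2\pi\hbar+\sum_{m\ge0}\hbar^m\theta_m$ with $\theta_m\in H^2(M;\mathbb C)$. For a closed complex 2-form $R$, the product (4) has class $[\omega-\hbar R]/2\pi\hbar$.
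* Every trace is a $\mathbb C((\hbar))$-multiple of the canonical trace $\operatorname{Tr}f=(2\pi\hbar)^{-n}(\int f\omega^n/n!+O(\hbar))$. Equivalences preserve the canonical trace.
* Every vector bundle $V$ is the classical range of an idempotent matrix $e$ over the star algebra, and $\operatorname{Tr}e=\int\operatorname{ch}(V)e^\theta\hat A(M)$.

Toeplitz operators modulo $O(k^{-\infty})$ form an algebra $\mathcal T_A\cong C^\infty(M,\operatorname{End}A)[[\hbar]]$. Its product is local [C3, §2], hence bidifferential by the multilinear Peetre theorem [KMS, §19]. The diagonal expansion of the kernel of $\Pi$ turns the operator trace into a formal trace $\tau$. Write $\mathcal F_A$ for the algebra (4).

### 2.2 Rank one

Here $\tau=c(\hbar)\operatorname{Tr}$ with $c=1+O(\hbar)$. Realize an idempotent $e$ by a matrix $T_k$ of Toeplitz operators. Since $T_k^2-T_k=O(k^{-\infty})$ and $\dim\mathcal H_k=O(k^n)$, the number $\operatorname{tr}T_k$ is within $O(k^{-\infty})$ of an integer $N_k$.

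The sequence $N_k$ has an expansion in $k^n,k^{n-1},\dots$. Its $(n+1)$-st difference is an integer tending to zero, so $N_k$ is eventually a polynomial in $k$. Hence $\tau(e)$ contains no positive power of $\hbar$.

Chern characters span the even cohomology. By Poincaré duality, $c(\hbar)e^\theta\hat A(M)$ contains no positive power of $\hbar$. In cohomological degree 0 this says $c=1$. In degree 2 it then says $\theta_m=0$ for $m\ge1$.

Thus $\mathcal T_A$ is equivalent to (4) for some closed form $R_1$ in place of $R$. Write the resulting quantization as $Q^D(f+\hbar Vf)$ modulo $\hbar^2\mathcal T_A$. By (1) and (5), $V$ is a derivation, that is, a complex vector field. By (2) and (5),
$$(R_1-R)(X_f,X_g)=\{Vf,g\}+\{f,Vg\}-V\{f,g\}.$$
Up to sign the right side is $(d\iota_V\omega)(X_f,X_g)$. So $[R_1]=[R]$, and there is an equivalence $\phi:\mathcal F_A\to\mathcal T_A$.

Put $\phi^\dagger(f)=\overline{\phi(\bar f)}$. The automorphism $\alpha=\phi^{-1}\phi^\dagger$ satisfies $\alpha^\dagger=\alpha^{-1}$. Replacing $\phi$ by $\phi\exp(\frac12\log\alpha)$ makes $\phi$ preserve adjoints. Since $c=1$, we have $\tau\circ\phi=\operatorname{Tr}$.

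### 2.3 Higher rank

Choose a projector and a half-form connection for the trivial line bundle $\mathbb C$, and use direct sums on $A\oplus\mathbb C$. The diagonal blocks of $\mathcal T_{A\oplus\mathbb C}$ are then $\mathcal T_A$ and $\mathcal T_{\mathbb C}$, and likewise for $\mathcal F$. Let $\phi:\mathcal F_{\mathbb C}\to\mathcal T_{\mathbb C}$ be as above.

Choose a row $s=(s_1,\dots,s_m)$ of sections of $A=\operatorname{Hom}(\mathbb C,A)$ with $ss^*=1_A$ pointwise. Let $t$ and $t'$ be $(ss^*)^{-1/2}s$, computed in $\mathcal F_{A\oplus\mathbb C}$ and $\mathcal T_{A\oplus\mathbb C}$ respectively. From now on products are the deformed ones, so $tt^*=1_A$ and $t't'^*=1_A$.

The projections $e=\phi(t^*t)$ and $e'=t'^*t'$ agree modulo $\hbar$. The unitary part $u$ of $e'e+(1-e')(1-e)$ satisfies $ueu^*=e'$ and $u=1+O(\hbar)$. Therefore
$$\Phi(a)=t'u\,\phi(t^*at)\,u^*t'^*$$
is a unital $*$-homomorphism $\mathcal F_A\to\mathcal T_A$. It is given by differential operators and is the identity modulo $\hbar$. By cyclicity, $\tau\Phi(a)=\sum_i\operatorname{Tr}(t_i^*at_i)=\operatorname{Tr}a$.

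### 2.4 Normalization

By (5), $\Phi$ defines a subprincipal symbol map in the sense of [C3]. By [C3, Corollary 5.2], there is a half-form connection $D'=D+\frac1i\beta$ with $\Phi(f)=Q^{D'}(f)+O(\hbar^2)$ for scalar $f$. Comparing (5) with (2) and (3) shows that $D'$ and $D$ have the same $\nabla$ and $R$. Hence $\beta$ is a scalar, real, closed 1-form.

Locally write $\beta=dh$. Then $\Xi=\frac i\hbar[h,\cdot]_\star$ is a globally defined $*$-derivation with $\Xi f=\beta(X_f)+O(\hbar)$. By a partition of unity its values are sums of commutators over $\mathbb C((\hbar))$, so $\operatorname{Tr}\circ\,\Xi=0$. Since $Q^{D'}(f)=Q^D(f)+\hbar\Pi\beta(X_f)$, the map $\operatorname{Op}=\Phi\circ e^{-\hbar\Xi}$ has all the required properties. ∎

## 3. Weyl operators

In this section assume only that $Q(f)=O(1)$ and $[Q(f),Q(g)]=\frac\hbar iQ(\{f,g\})+O(\hbar^2)$. Let $I_q^m$ denote the functions vanishing to order $m$ at $q$, and put $I_q=I_q^1$.

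Let $x:M\to\mathbb R^{2n}$ be a smooth map that is a symplectic embedding near the closure of an open set $U$. Identify $U$ with $x(U)$. For $q,\xi\in\mathbb R^{2n}$ and a Schwartz function $\varphi$, put
$$w_q(\xi)=\exp\big(i\hbar^{-1/2}Q(\xi\cdot(x-q))\big),\qquad w=w_0,\qquad G_q^\varphi=\int\varphi(\xi)w_q(\xi)\,d\xi.$$
Differentiate $w(t\xi)Q(f)w(-t\xi)$ in $t$ and use the bracket formula. Doing this twice gives
$$[w(\xi),Q(f)]=\sqrt\hbar\,Q(\{\xi\cdot x,f\})\,w(\xi)+O\big(\hbar(1+|\xi|)^2\big).\tag{6}$$

Let $d\mu=(2\pi\hbar)^{-n}dp$. If $Z_p=\int e^{-i\xi\cdot p/\sqrt\hbar}\kappa(\xi)\,d\xi$ with $\kappa$ operator-valued, Plancherel's theorem gives the exact identity
$$\int\|Z_pv\|^2d\mu(p)=(2\pi)^n\int\|\kappa(\xi)v\|^2d\xi.\tag{7}$$
Write $G_p=G_p^{\varphi_0}$ for $\varphi_0=(2\pi)^{-n}e^{-|\xi|^2/4}$. Then $\int\|G_pv\|^2d\mu=\|v\|^2$.

Let $q\in U$, and let $z_1,\dots,z_n\in I_q$ satisfy $\{\bar z_j,z_l\}(q)=i\delta_{jl}$ and $\{z_j,z_l\}(q)=0$. Set
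$$a_j=\hbar^{-1/2}Q(\bar z_j).$$
Let $\hat w(\xi)$ be the Weyl operators of the Schrödinger representation with Planck constant 1. Let $\Omega_q$ be a unit vector in that representation killed by the quantized linear forms $d\bar z_j(q)$.

**Lemma 1.** *Let $P$ be a sequence of orthogonal projections with $a_jP=o(1)$ for all $j$, and $Q(f)P=o(\sqrt\hbar)$ for all $f\in I_q^2$. Then, uniformly for bounded $\xi_i$,*
$$Pw_q(\xi_1)\cdots w_q(\xi_m)P=\langle\hat w(\xi_1)\cdots\hat w(\xi_m)\Omega_q,\Omega_q\rangle P+o(1).$$
*The estimate is uniform in $q$ when the hypotheses are.*

*Proof.* Since $[a_j,a_j^*]=O(1)$, we have $a_j^*P=O(1)$. Hence $Q(f)P=f(q)P+o(1)$ for every $f$.

Let $e(t)$ be the left side with $\xi_m$ replaced by $t\xi_m$. Modulo $I_q^2$, write $\xi_m\cdot(x-q)=\lambda+\bar\lambda$ with $\lambda$ a linear combination of the $z_j$. Up to $o(1)$, differentiating $e(t)$ inserts $i\hbar^{-1/2}Q(\lambda)$ before the last $P$. Move this factor to the left by (6), and use $\hbar^{-1/2}PQ(\lambda)=o(1)$. We obtain
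$$e'(t)=i\{(\xi_1+\dots+\xi_{m-1}+t\xi_m)\cdot x,\lambda\}(q)\,e(t)+o(1).$$
The Schrödinger expectation satisfies the same equation without error. Induction on $m$ finishes the proof. ∎

## 4. Proof of Theorem B

Suppose that the remainder is $o(\hbar^3)$ for all $f,g$. Applying the norm hypothesis to $c-f$, for a large constant $c$, gives
$$\min\operatorname{spec}Q(f)=\min f+O(\hbar)\qquad(f\text{ real}).\tag{8}$$

**Step 1: choice of a point.** Take for $U$ a finite union of Darboux domains with disjoint closures, whose images also have disjoint closures. We can make $\operatorname{vol}U$ as close to $\operatorname{vol}M$ as we like. By (7),
$$\int\|G_p\|_{HS}^2\,dp=(2\pi\hbar)^n\dim H_k.$$
Fatou's lemma gives a point $p\in U$ and a subsequence along which $\|G_p\|_{HS}^2\le c<2$. Pass to this subsequence, and translate so that $x(p)=0$.

Choose $\rho\ge0$, vanishing only at $p$ and equal to $|x|^2/2$ on a small ball around $p$. Put $z_j=\chi\,(x_j+ix_{n+j})/\sqrt2$, where $\chi$ is a radial cutoff supported in that ball and equal to 1 near $p$.

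Say that $f$ has *weight* $l$ if $\{\rho,f\}=ilf$. Each $z_j$ has weight 1, and weights add under products and brackets. The operator $\partial_jf=-i\{\bar z_j,f\}$ lowers weights by one and equals $\partial/\partial z_j$ near $p$.

**Step 2: low-energy estimates.** By (8), the lowest eigenvalue of $\hbar^{-1}Q(\rho)$ is $O(1)$. Subtract it to obtain an operator $h\ge0$. Choose a unit vector $v\in\ker h$, and put $F_\lambda=1_{[0,\lambda]}(h)$.

For real $f\in I_p^2$, apply (8) to $C\rho\pm f\ge0$. This gives $\pm Q(f)\le C'\hbar(h+1)$. Since $\|h\|=O(\hbar^{-1})$, it follows that $Q(f)F_\lambda=O(\sqrt\hbar)$. The same holds for $\{\rho,f\}\in I_p^2$, so commuting with $h$ gives $(h+1)Q(f)F_\lambda=O(\sqrt\hbar)$. The operator inequality also gives $\|Q(f)F_\lambda\|^2\le C\hbar\|(h+1)^{1/2}Q(f)F_\lambda\|$. Thus, for fixed $\lambda$,
$$F_\lambda Q(f)F_\lambda=O(\hbar),\qquad Q(f)F_\lambda=O(\hbar^{3/4})\qquad(f\in I_p^2).\tag{9}$$

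If $f$ has weight $l$, then $[h,Q(f)]=lQ(f)+o(\hbar^2)$. For self-adjoint $S\ge s+\frac12$ and $S'\le s$ one has $\|Z\|\le2\|SZ-ZS'\|$. Therefore
$$(1-F_{\lambda+l+1/2})Q(f)F_\lambda=o(\hbar^2).\tag{10}$$
We need three consequences.

* If $l\le-1$, then $Q(f)v=o(\hbar^2)$. In particular $a_jv=o(\hbar^{3/2})$.
* In a vector $Q(f_1)\cdots Q(f_m)v$ with weighted $f_i$, we may insert $F_\Lambda$ on both sides of every factor at a cost $o(\hbar^2)$, for a large fixed $\Lambda$.
* The operators $a_jF_\lambda$ and $a_j^*F_\lambda$ are $O(1)$. Indeed $\|a_jF_{\lambda+1/2}\|\le\|a_j^*F_\lambda\|+o(1)$ and $\|a_j^*F_\lambda\|^2\le\|a_jF_\lambda\|^2+O(1)$, and we induct from $F_{-1/2}=0$.

Write $z=z_1$ and $a=a_1$. Commuting $a_j$ to the right, and using these facts with (9), gives for $1\le m\le3$
$$\begin{gathered}a_j\,\hbar^{-m/2}Q(f)v=\hbar^{-(m-1)/2}Q(\partial_jf)v+o(1),\\ a_ja^{*m}v=m\delta_{j1}a^{*(m-1)}v+o(1).\end{gathered}\tag{11}$$
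For the second formula, note that $\partial_jz-\delta_{j1}$ has weight 0 and lies in $I_p^2$. In particular $\|a^{*m}v\|^2\to m!$.

**Step 3: uniqueness of the vacuum.** We claim:

> If $(1-F_\lambda)u=o(\sqrt\hbar)$ for a fixed $\lambda$, $\langle u,v\rangle=o(1)$, and $a_ju=o(1)$ for all $j$, then $u=o(1)$.

Otherwise, along a subsequence, normalize $F_\lambda u-\langle u,v\rangle v$. This gives a unit vector $v'=F_\lambda v'$, orthogonal to $v$, with $a_jv'=o(1)$. By (9), Lemma 1 applies to the lines spanned by $v$ and $v'$. The expectation of $w_p(\xi)$ in either vector tends to $e^{-|\xi|^2/4}$, so that of $G_p$ tends to 1. This contradicts $\|G_p\|_{HS}^2\le c<2$.

In each use of the claim below, its first hypothesis follows from (10).

**Step 4: the contradiction.** Suppose $f$ has weight $m\in\{1,2,3\}$ and equals $cz^m$ near $p$, where $c$ may be zero. Then
$$\hbar^{-m/2}Q(f)v=c\,a^{*m}v+o(1).\tag{12}$$
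For $m=1$ this follows from (9). For $m=2,3$ it follows inductively from (11) and Step 3.

Next let $f\in I_p^2$ have weight 0, and put $\beta(f)=\hbar^{-1}\langle Q(f)v,v\rangle=O(1)$. Since $\partial_jf$ has weight $-1$, (11) and Step 3 give
$$\hbar^{-1}Q(f)v=\beta(f)v+o(1).$$
Consequently $\beta(\{f,f'\})=o(1)$ for any two such functions.

Put $g=z^2\bar z$. Since $\{\bar z,g\}=\frac12\{\bar z^2,z^2\}$, formula (12) gives
$$\beta(\partial_1g)=\tfrac12\|\hbar^{-1}Q(z^2)v\|^2+o(1)=1+o(1).$$
Let $\rho_1$ be $(x_1^2+x_{n+1}^2)/2$ times a radial cutoff supported in the ball and equal to 1 near $\operatorname{supp}\chi$. For $j\ne1$ we have $\{\rho_1,\partial_jg\}=i\partial_jg$, so $\beta(\partial_jg)=o(1)$. Using (11) and Step 3 once more,
$$\hbar^{-3/2}Q(g)v=a^*v+o(1).$$

The Leibniz rule gives the global identity $\{\bar z^3,z^3\}=3\{\bar g,g\}$. Hence
$$[Q(\bar z^3),Q(z^3)]=3[Q(\bar g),Q(g)]+o(\hbar^3).$$
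Take the expectation in $v$. Since $\bar z^3$ and $\bar g$ have negative weights, we get $\|Q(z^3)v\|^2=3\|Q(g)v\|^2+o(\hbar^3)$. Dividing by $\hbar^3$ gives $6=3$ in the limit, a contradiction. ∎

## 5. Proof of Theorem C

Let $Q$ be a first-order quantization. By Banach–Steinhaus, the constants in $Q(f)=O(1)$ and in (1) are bounded by $C\|f\|_{C^N}$ and $C\|f\|_{C^N}\|g\|_{C^N}$ for some $N$. All estimates below are uniform in the points of $M$.

Let $\mathcal C$ be the $*$-algebra of bounded sequences $B\in\operatorname{End}H_k$ such that $[B,Q(f)]=O(\hbar)$ for all $f$. This bound is also uniform on bounded sets of $f$.

We construct $E_k$ with a connection, and then lift endomorphisms of $E_k$ to $\mathcal C$. Applied to $Q\oplus Q'$, this will turn bundle isomorphisms into equivalences.

### 5.1 The bundle

Use the metric $\omega(\cdot,J\cdot)$ and a cutoff $\chi$, equal to 1 near 0 and supported below the injectivity radius. Put
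$$\ell_p=\chi(d(p,\cdot))\exp_p^{-1}:M\to T_pM,\qquad \zeta_p=1-\chi(d(p,\cdot)).$$
Let $z_j$ be the complex components of $\ell_p$ in a unitary frame, normalized as in §3. Set
$$\rho_p=\sum|z_j|^2+\zeta_p^2,\qquad N_p=\sum a_j^*a_j+\hbar^{-1}Q(\zeta_p)^2.$$
Both are independent of the frame and smooth in $p$.

**Lemma 2.** *Let $K=N_p+S$ with $0\le S\in\mathcal C$, and let $F=1_{[0,\Lambda]}(K)$ with $\Lambda$ fixed. Then $Q(f)F=O(\hbar^{m/2})$ for $f\in I_p^m$, $m=1,2$, and $([K,a_j]+a_j)F=O(\sqrt\hbar)$.*

*Proof.* The functions $z_j,\bar z_j,\zeta_p$ generate the ideal $I_p$, and $[a_j,a_j^*]=O(1)$. So (1) gives
$$\|Q(f)v\|\le C\sqrt\hbar\,\|(K+1)^{1/2}v\|\qquad(f\in I_p).\tag{13}$$
This proves the case $m=1$. By (1), $N_p=\hbar^{-1}Q(\rho_p)+Q(\nu_p)+O(\hbar)$ for a smooth function $\nu_p$. Hence
$$[K,Q(f)]=-iQ(\{\rho_p,f\})+O(\hbar).\tag{14}$$
As $\{\rho_p,f\}\in I_p$, we get $KQ(f)F=O(\sqrt\hbar)$ for $f\in I_p$. By (13), $Q(f')Q(f)F=O(\hbar)$ for $f,f'\in I_p$, which proves the case $m=2$. The last assertion follows from (14) and $\{\rho_p,\bar z_j\}+i\bar z_j\in I_p^2$. ∎

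Suppose $N_pv=\lambda v$ with $\|v\|=1$ and $\lambda\le\frac12$. Lemma 2 gives $(N_p+1-\lambda)a_jv=O(\sqrt\hbar)$, so $a_jv=O(\sqrt\hbar)$. Also $Q(\zeta_p)v=O(\hbar)$. Therefore $\lambda=O(\hbar)$, and
$$\operatorname{spec}N_p\subset[0,C\hbar]\cup[\tfrac12,\infty).\tag{15}$$
Let $P_p$ be the spectral projection for $[0,C\hbar]$. It is smooth in $p$, and we define $(E_k)_p=\operatorname{im}P_p$. These projections satisfy the hypotheses of Lemma 1.

If $B\in\mathcal C$, then $N_p^{1/2}BP_p=O(\sqrt\hbar)$, and likewise for $B^*$. By (15),
$$[B,P_p]=O(\sqrt\hbar).\tag{16}$$

### 5.2 The connection

For a family of operators $Z_p$, put
$$\mathcal L_fZ=\tfrac i\hbar[Q(f),Z]-X_fZ,$$
where $X_f$ differentiates in $p$. This is a derivation, and it commutes with adjoints when $f$ is real. We view sections of $\operatorname{End}E_k$ as families $u_p=P_pu_pP_p$.

**Lemma 3.** *The bundle $E_k$ has a Hermitian connection $\nabla^E$ with curvature $\frac1{i\hbar}\omega+O(1)$. If a sequence $u$ of sections of $\operatorname{End}E_k$ satisfies $u=O(1)$ and $\nabla^Eu=O(1)$, then $\mathcal L_fu=O(1)$.*

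*Proof.* For $Y\in T_pM$ let $\gamma_Y=\omega_p(Y,\ell_p)$. Then $\gamma_Y(p)=0$ and $X_{\gamma_Y}(p)=Y$. On the trivial bundle $M\times H_k$ consider
$$\mathcal D_Y=\partial_Y-\tfrac i\hbar Q(\gamma_Y),$$
where $\partial_Y$ differentiates in $p$. This is a first-order analogue of Fedosov's connection. Set $\nabla^E=P\mathcal D$.

By (1) and (14),
$$\mathcal D_YN=\hbar^{-1}Q\big((\partial_Y+X_{\gamma_Y})\rho\big)+O(1).$$
The vector field $\partial_Y+X_{\gamma_Y}$ on $M\times M$ is tangent to the diagonal, where $\rho$ vanishes to order two. So the argument of $Q$ lies in $I_p^2$, and $(\mathcal D_YN)P=O(1)$.

Differentiating $[N,P]=0$ shows that $Z=(1-P)(\mathcal D_YP)P$ satisfies $NZ-ZN=O(1)$. By (15), $Z=O(1)$. Hence $\mathcal D_YP=Z+Z^*=O(1)$.

For coordinate vector fields $Y,Y'$ we have
$$[\mathcal D_Y,\mathcal D_{Y'}]=\tfrac1{i\hbar}Q(\kappa)+O(1),\qquad \kappa=\partial_Y\gamma_{Y'}-\partial_{Y'}\gamma_Y-\{\gamma_Y,\gamma_{Y'}\}.$$
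Differentiating the identity $\gamma_Y(p)=0$ gives $\kappa(p)=\omega(Y,Y')$. Differentiating $X_{\gamma_Y}(p)=Y$ shows that
$$X_\kappa=\partial_YX_{\gamma_{Y'}}-\partial_{Y'}X_{\gamma_Y}+[X_{\gamma_Y},X_{\gamma_{Y'}}]$$
vanishes at $p$. By Lemma 2, $Q(\kappa)P=\omega(Y,Y')P+O(\hbar)$. The curvature of $\nabla^E$ is $P\mathcal D^2P+P(\mathcal DP\wedge\mathcal DP)P$, so the first assertion follows.

For the second, $\mathcal DP=O(1)$ gives $\mathcal Du=O(1)$. Moreover
$$\mathcal L_fu=-\mathcal D_{X_f}u+\tfrac i\hbar\big[Q(f-f(p)-\gamma_{X_f(p)}),u\big].$$
The argument of $Q$ lies in $I_p^2$, so Lemma 2 bounds the last term. ∎

### 5.3 Square-function estimates

Cover $M$ by finitely many charts $U_\alpha$ as in §3. Choose a subordinate partition of unity $\vartheta_\alpha$, and real $\psi_\alpha\in C_c^\infty(U_\alpha)$ equal to 1 on $\operatorname{supp}\vartheta_\alpha$. In one chart we drop $\alpha$ and put
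$$W^\varphi_p=G_p^\varphi Q(\psi),\qquad W_p=G_pQ(\psi).$$
Write $Z=O_2(\epsilon)$ if $\int\|Z_pv\|^2d\mu\le C\epsilon^2\|v\|^2$ for all $v$. By (7), $W^\varphi=O_2(1)$.

**Lemma 4.** *For every Schwartz function $\varphi$:*

1. *$[B,W^\varphi]=O_2(\sqrt\hbar)$ for $B\in\mathcal C$.*
2. *$(Q(f)-f(p))W_p^\varphi=O_2(\sqrt\hbar)$ on $U$, and $W^\varphi=O_2(\sqrt\hbar)$ outside $U$.*
3. *$\mathcal L_fW^\varphi=O_2(1)$ on $U$.*

*Proof.* Item 1 follows from (7) and $[B,w(\xi)]=O(\sqrt\hbar|\xi|)$.

For item 2, differentiating $w(-t\sqrt\hbar\eta)Q(e^{it\eta\cdot x})$ in $t$ gives
$$w(\sqrt\hbar\eta)=Q(e^{i\eta\cdot x})+O\big(\hbar(1+|\eta|)^C\big).$$
For self-adjoint $S,S'$ one has $\|e^{i(S+S')}-e^{iS}e^{iS'}\|\le\frac12\|[S,S']\|$, so
$$w_q(\xi+\xi')=w_q(\xi)w_q(\xi')+O(|\xi||\xi'|).\tag{17}$$
Multiplying $G_p^\varphi$ by $e^{i\eta\cdot p}$ shifts its Fourier amplitude $\varphi w$ by $\sqrt\hbar\eta$. Hence (7) gives
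$$e^{i\eta\cdot p}G_p^\varphi=G_p^\varphi Q(e^{i\eta\cdot x})+O_2\big(\sqrt\hbar(1+|\eta|)^C\big).$$
By Fourier inversion, every $g\in C_c^\infty(\mathbb R^{2n})$ satisfies
$$g(p)W_p^\varphi=G^\varphi_pQ\big((g\circ x)\psi\big)+O_2(\sqrt\hbar).$$
Taking $g=f$ on $U$, and using item 1 with $B=Q(f)$, proves the first half of item 2. Taking $g$ supported in $U$ and equal to 1 on $\operatorname{supp}\psi$ proves the second half.

Finally, (6) and item 2 give on $U$
$$[W_p^\varphi,Q(f)]=\sqrt\hbar\sum_l\{x_l,f\}(p)\,W_p^{\xi_l\varphi}+O_2(\hbar)=i\hbar X_fW_p^\varphi+O_2(\hbar).$$
This is item 3. ∎

**Lemma 5.** *For $B\in\mathcal C$, $\|B\|\le\sup_p\|BP_p\|+o(1)$. In particular $E_k\ne0$.*

*Proof.* Let $S=\|B\|^2-B^*B\in\mathcal C$, and let $v_0\in\ker S$ be a unit vector. Since $\sum Q(\vartheta_\alpha)Q(\psi_\alpha)=1+O(\hbar)$, in some chart $\|Q(\psi)v_0\|$ is bounded below. By (7) and Lemma 4, so is $\int_U\|W_pv_0\|^2d\mu$.

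Let $(g_i)$ embed $M$ in a Euclidean space. Lemma 4 gives
$$\int_U\Big(\|SW_pv_0\|^2+\sum_i\|(Q(g_i)-g_i(p))W_pv_0\|^2\Big)d\mu=O(\hbar).$$
So there are a point $p$ and a unit vector $v$ such that $Sv$ and all $Q(g_i-g_i(p))v$ are $O(\sqrt\hbar)$. The functions $g_i-g_i(p)$ generate $I_p$, so $\langle N_pv,v\rangle\le C_0$.

Fix $t>0$. For large $k$, the lowest eigenvalue $\lambda$ of $K=N_p+tS$ is at most $C_0+1$. Let $v'$ be a corresponding unit eigenvector. Lemma 2 gives $(K-\lambda+1)a_jv'=O(\sqrt\hbar)$ and $Q(\zeta_p)v'=O(\hbar)$. Thus $\langle N_pv',v'\rangle=O(\hbar)$, and $v'=P_pv'+o(1)$.

On the other hand,
$$\|B\|^2-\|Bv'\|^2=\langle Sv',v'\rangle\le(C_0+1)/t.$$
Since $C_0$ does not depend on $t$, the inequality follows. Taking $B=1$ gives $E_k\neq0$. ∎

### 5.4 Lifting endomorphisms

Put $\hat G=\int\varphi_0\hat w\,d\xi$ and $c(q)=\|\hat G\Omega_q\|^2$. The function $c$ is smooth on the chart. It is positive, because $\langle\hat w(\xi)\Omega_q,\Omega_q\rangle$ is a positive Gaussian. For a section $u$ of $\operatorname{End}E_k$, define
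$$T(u)=\sum_\alpha\int\frac{\vartheta_\alpha(p)}{c_\alpha(p)}\,W_{\alpha,p}^*\,u_p\,W_{\alpha,p}\,d\mu(p).$$

**Lemma 6.** *If $u=O(1)$ and $\nabla^Eu=O(1)$, then $T(u)\in\mathcal C$ and $T(u)P_q=u_q+o(1)$ uniformly in $q$.*

*Proof.* By Cauchy–Schwarz, $T(u)=O(1)$. Since $X_f$ preserves $\mu$, the operator $\frac i\hbar[Q(f),T(u)]$ is obtained by applying $\mathcal L_f$ to the integrands. It is $O(1)$ by Lemmas 3 and 4. Thus $T(u)\in\mathcal C$.

By (16), it remains to compute $P_qT(u)P_q$. We show that each chart contributes $\vartheta(q)u_q+o(1)$. Since $W_pP_q=\psi(q)G_pP_q+O_2(\sqrt\hbar)$, we may assume $q\in\operatorname{supp}\psi$. Write $p=q+\sqrt\hbar y$, so that
$$d\mu=(2\pi)^{-n}dy,\qquad G_p=\int\varphi_0(\xi)e^{-i\xi\cdot y}w_q(\xi)\,d\xi.$$

By (17) and Lemma 2, $\partial_\xi w_q(\xi)P_q=O(1+|\xi|)$. Integration by parts and Plancherel's theorem give $|y|\,G_pP_q=O_2(1)$. So the region $|y|>r$ contributes $O(r^{-2})$, uniformly in $k$.

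Now let $|y|\le r$, and choose $\eta$ with $X_{\eta\cdot x}=y$ on $U$. Integrating $\mathcal L_{\eta\cdot x}u=O(1)$ along the segment from $q$ to $p$ gives
$$u_p=w_q(\eta)\,u_q\,w_q(-\eta)+O(\sqrt\hbar).$$
By Lemma 1 and the Weyl relations for $\hat w$,
$$P_qw_q(-\eta)G_pP_q=m_q(y)P_q+o(1),\qquad m_q(y)=\langle\hat w(-\eta)\Omega_q,\hat G\Omega_q\rangle.$$
Hence $P_qG_p^*u_pG_pP_q=|m_q(y)|^2u_q+o(1)$.

The coherent-state resolution of the identity in the Schrödinger representation gives $(2\pi)^{-n}\int|m_q|^2dy=c(q)$. Let $k\to\infty$ and then $r\to\infty$. The chart contributes $\psi(q)^2\vartheta(q)u_q+o(1)=\vartheta(q)u_q+o(1)$, as required. ∎

### 5.5 End of the proof

**(a)** Lemmas 5 and 6 give $T(P)=1+o(1)$, so $\operatorname{tr}T(P)=(1+o(1))\dim H_k$. For $p\in\operatorname{supp}\vartheta$, formula (6) and Lemma 1 give $P_pW_pW_p^*P_p=c(p)P_p+o(1)$. Therefore
$$\operatorname{tr}T(P)=(1+o(1))\operatorname{rk}E_k\,(2\pi\hbar)^{-n}\operatorname{vol}M.$$

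**(b)** The quantization $Q\oplus Q'$ has bundle $E_k\oplus E_k'$, with the direct sum connection. An equivalence $U$ is an off-diagonal element of its algebra $\mathcal C$. By (16), $P_p'U$ is an isomorphism $E_k\to E_k'$ for large $k$.

For the converse, we first find isomorphisms with bounded derivative. By (a) and Lemma 3, the bundles $V_k=L^{-k}\otimes E_k$ have bounded rank and curvature. Radial gauges on a fixed finite cover by balls therefore have bounded connection forms. Using a partition of unity by squares, we obtain isometric embeddings $\iota_k:V_k\to M\times\mathbb C^m$, with $m$ fixed and $\nabla\iota_k=O(1)$.

The projections $\iota_k\iota_k^*$ are uniformly Lipschitz. By Arzelà–Ascoli, finitely many of them, $e_1,\dots,e_s$, form a $\frac12$-net in the uniform norm. For a suitable $i(k)$, the unitary part of $e_{i(k)}\iota_k$ is an isomorphism
$$V_k\longrightarrow A_{i(k)}:=\operatorname{im}e_{i(k)}\tag{18}$$
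with bounded covariant derivative.

Do the same for $Q'$, and fix one unitary isomorphism between each isomorphic pair in the two finite lists. If $E_k\cong E_k'$, composition yields unitary isomorphisms $u:E_k\to E_k'$ with $\nabla u=O(1)$.

Apply Lemma 6 to $Q\oplus Q'$. The operator $B=T(u)$ maps $H_k$ to $H_k'$, lies in $\mathcal C$, and has adjoint $T(u^*)$. By Lemmas 5 and 6, $B^*B=1+o(1)$ on $H_k$ and $BB^*=1+o(1)$ on $H_k'$. The binomial series shows that $(B^*B)^{-1/2}$ commutes with each $Q(f)$ up to $O(\hbar)$. Hence $U=B(B^*B)^{-1/2}$ is an equivalence.

**(c)** We use the filtered $*$-algebra $\mathcal A_0\supset\mathcal A_1\supset\cdots$ of [C3, §6], in which elements of $\mathcal A_m$ have kernels $O(k^{n-m/2})$. Fix a Hermitian connection on $A$, and let $\nabla^k$ be the induced connection on $L^k\otimes A$. Lemmas 6.1 and 6.2 of [C3] say that $\hbar\nabla^k_Y\Pi\in\mathcal A_2$ for $Y$ of type $(0,1)$, and that $[f+i\hbar\nabla^k_{X_f},\Pi]\in\mathcal A_2$. Therefore
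$$S_f:=Q^D(f)\Pi-\big(f+i\hbar\nabla^k_{X_f^{1,0}}\big)\Pi\in\mathcal A_2.$$
Let $\operatorname{ev}_p$ be evaluation at $p$. Then $\|\operatorname{ev}_pS_f\|^2=\|(S_fS_f^*)(p,p)\|=O(k^{n-2})$. This is uniform in $p$ and, by Banach–Steinhaus, on bounded sets of $f$.

The map $\varepsilon_p=(2\pi\hbar)^{n/2}(\operatorname{ev}_p|_{\mathcal H_k})^*$ from $(L^k\otimes A)_p$ to $\mathcal H_k$ satisfies $\varepsilon_p^*\varepsilon_p=1+o(1)$. For $f=z_j$ or $f=\zeta_p$, both $f$ and $X_f^{1,0}$ vanish at $p$, so $Q^D(\bar f)\varepsilon_p=O(\hbar)$. Thus $N_p^{1/2}\varepsilon_p=O(\sqrt\hbar)$, and $P_p\varepsilon_p$ embeds $L^k\otimes A$ in $E_k$. The ranks agree by (a), because $\dim\mathcal H_k\sim\operatorname{rk}A\,(k/2\pi)^n\operatorname{vol}M$.

**(d)** Choose half-form connections $D_i$ on the bundles $A_i$ of (18), and apply (b) and (c). ∎

*Remark.* In (a) and (b), $L^k$ can be replaced by any line bundles with curvature $\frac1i(k\omega+O(1))$. These exist for every $\omega$, by approximating $k[\omega]/2\pi$ with integral classes. So (a) and (b) hold on every closed connected symplectic manifold.

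## 6. Proof of Corollary D

The axioms of [IKP] for a quantization $T$ include the norm correspondence, the Dirac condition modulo $\hbar^2$, and an expansion
$$T(f)T(g)=T(fg+\hbar C_1(f,g))+O(\hbar^2)$$
with $C_1$ bidifferential. The remainders are uniform in a $C^N$ norm.

It follows that $C_1$ is a Hochschild cocycle with antisymmetric part $\frac1{2i}\{\cdot,\cdot\}$ and real symmetric part. By [C3, Proposition 3.1], the symmetric part is $P(fg)-fPg-gPf$ for a real differential operator $P$, and $T(1)=1$ forces $P1=0$. Then $f\mapsto T(f+\hbar Pf)$ is a first-order quantization equal to $T$ modulo $O(\hbar)$. So Theorem C applies to all the quantizations of [IKP].

**The counterexample.** On $\mathbb{CP}^1\times\mathbb{CP}^1$ take $L=\mathcal O(1,2)$, $A=\mathcal O(0,-1)$ and $A'=\mathcal O(-1,1)$. The two Berezin–Toeplitz quantizations act on $H^0(\mathcal O(k,2k-1))$ and $H^0(\mathcal O(k-1,2k+1))$. Both spaces have dimension $2k(k+1)$. The line bundles are not isomorphic, so the quantizations are inequivalent by (b) and (c).

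**Surfaces.** Give the bundles in (d) holomorphic structures and use holomorphic sections. On a surface of genus $g$, Riemann–Roch gives $\dim H_k=\deg E_k+(1-g)\operatorname{rk}E_k$ for large $k$. By (a), equal dimensions force equal ranks, and hence equal degrees. Rank and degree classify complex vector bundles on a surface, so (b) gives the equivalence.

**Kähler manifolds with $H^2(M;\mathbb Z)\cong\mathbb Z$.** By (a), $E_k$ is a line bundle. So $E_k\cong\mathcal O(m_k)$ for the ample generator $\mathcal O(1)$. By (d), $m_k\to\infty$ and $\dim H_k=h^0(\mathcal O(m_k))$. This is eventually strictly increasing in $m_k$, so the dimension determines $E_k$, and (b) applies. ∎

## References

[B] L. Boutet de Monvel, *Related semi-classical and Toeplitz algebras*, in Deformation Quantization, de Gruyter, 2002.

[BCG] M. Bertelson, M. Cahen, S. Gutt, *Equivalence of star products*, Class. Quantum Grav. 14 (1997).

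[BW] H. Bursztyn, S. Waldmann, *Deformation quantization of Hermitian vector bundles*, Lett. Math. Phys. 53 (2000).

[C1] L. Charles, *Semi-classical properties of geometric quantization with metaplectic correction*, Comm. Math. Phys. 270 (2007).

[C2] L. Charles, *Quantization of compact symplectic manifolds*, arXiv:1409.8507.

[C3] L. Charles, *Subprincipal symbol for Toeplitz operators*, arXiv:1410.2066.

[CP] L. Charles, L. Polterovich, *Asymptotic representations of Hamiltonian diffeomorphisms and quantization*, arXiv:2009.05856.

[F] B. Fedosov, *Deformation Quantization and Index Theory*, Akademie Verlag, 1996.

[G] H. J. Groenewold, *On the principles of elementary quantum mechanics*, Physica 12 (1946).

[H] E. Hawkins, *Geometric quantization of vector bundles and the correspondence with deformation quantization*, Comm. Math. Phys. 215 (2000).

[IKP] L. Ioos, D. Kazhdan, L. Polterovich, *Almost representations of algebras and quantization*, arXiv:2005.11693.

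[IMM] G. Ishiki, T. Matsumoto, H. Muraki, *Information metric, Berry connection and Berezin–Toeplitz quantization for matrix geometry*, arXiv:1804.00900.

[KMS] I. Kolář, P. Michor, J. Slovák, *Natural Operations in Differential Geometry*, Springer, 1993.

[KS] A. Karabegov, M. Schlichenmaier, *Identification of Berezin–Toeplitz deformation quantization*, J. Reine Angew. Math. 540 (2001).

[MM] X. Ma, G. Marinescu, *Toeplitz operators on symplectic manifolds*, J. Geom. Anal. 18 (2008).

[NT] R. Nest, B. Tsygan, *Algebraic index theorem*, Comm. Math. Phys. 172 (1995).
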